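\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\s{{\mathbb S}}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Div}{div}

\title{Bi-$p$-harmonic hypersurfaces in space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The bi-$p$-harmonic conjecture, which extends Chen's conjecture to every $p\geq2$, asserts that a bi-$p$-harmonic submanifold of a space form of nonpositive curvature is minimal. In the first part of this paper we prove it for hypersurfaces of any dimension and, more generally, for submanifolds of any codimension with parallel normalized mean curvature vector field. Next, we show that every bi-$p$-harmonic hypersurface of the sphere has constant mean curvature and constant scalar curvature. All the results are local. The proofs reduce the problem to an overdetermined system of ordinary differential equations, which we study along the real line in the first case and in the complex domain in the second.
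\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $\varphi:(M^m,g)\to N$ be a smooth map between Riemannian manifolds and let $p\geq2$ be a real number. The \emph{$p$-tension field} of $\varphi$ is
\[
\tau_p(\varphi)=\Div\big(|d\varphi|^{p-2}d\varphi\big),
\]
and $\tau=\tau_2(\varphi)$ is the usual tension field. The map is \emph{bi-$p$-harmonic} if it is a critical point, for compactly supported variations, of the functional
\begin{equation}\label{energy}
E_{2,p}(\varphi)=\frac12\int_M|\tau_p(\varphi)|^2\,dV
\end{equation}
(see \cite{Cherif}, where these maps are called $p$-biharmonic). For $p=2$ we recover biharmonic maps. A submanifold is bi-$p$-harmonic if its inclusion is so with respect to the induced metric, which is kept fixed during the variation. In this case $\tau=mH$, where $H$ is the mean curvature vector field. Minimal submanifolds are bi-$p$-harmonic, and the other examples are called \emph{proper}. We shall denote by $N(c)$ a space form of curvature $c$ and by $\s^n$ the unit sphere. All manifolds are connected.

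Chen \cite{Chen} conjectured that the Euclidean space has no proper biharmonic submanifold. Balmu\c s, Montaldo and Oniciuc \cite{BMO} conjectured that biharmonic submanifolds of spheres have constant mean curvature. For a long time the results on hypersurfaces needed restrictions on the dimension or on the curvature (see \cite{HV,FH}, for instance). The following theorem is very recent.

\begin{theorem}[\cite{Wang,FHY1,FHY2}]\label{known}
Assume that $c\leq0$. Every biharmonic hypersurface of $N(c)$ is minimal. More generally, there is no proper biharmonic submanifold of $N(c)$ with parallel normalized mean curvature vector field.
\end{theorem}

We also refer to \cite{FHY1} for biharmonic hypersurfaces in general space forms. For $p>2$, the following problem was posed in \cite[Conjecture 2.1]{Bip}, together with a counterpart for the sphere.

\smallskip
\noindent\textbf{Bi-$p$-harmonic conjecture.} \emph{If $c\leq0$ and $p\geq2$, every bi-$p$-harmonic submanifold of $N(c)$ is minimal.}
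\smallskip

In \cite{Bip} this was verified for surfaces in $\R^3$ and under an additional global hypothesis. Proper examples in spheres are studied in \cite{Bip2}. Our aim is to settle the case of hypersurfaces in all space forms, for every $m$ and every $p\geq 2$.

\begin{theorem}\label{main-nonpositive}
Assume that $c\leq0$ and $p\geq2$. Let $M^m$ be a bi-$p$-harmonic submanifold of $N(c)$, of any codimension, such that $H/|H|$ is parallel in the normal bundle wherever $H\neq0$. Then $M$ is minimal. In particular, every bi-$p$-harmonic hypersurface of $N(c)$ is minimal.
\end{theorem}

\begin{theorem}\label{main-sphere}
Assume that $p\geq2$. Every bi-$p$-harmonic hypersurface of $\s^{m+1}$ has constant mean curvature.
\end{theorem}

\begin{corollary}\label{corollary}
A hypersurface of $\s^{m+1}$ with shape operator $A$ is proper bi-$p$-harmonic if and only if $|H|$ is a nonzero constant and
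\begin{equation}\label{cmc}
|A|^2=m-m(p-2)|H|^2 .
\end{equation}
In this case the scalar curvature is constant and $|H|^2\leq1/(p-1)$, with equality only for open parts of the hypersphere of radius $\sqrt{1-1/p}$. If $m=2$, there are no other proper examples.
\end{corollary}

The new content of these statements is the range $p>2$. Our arguments also cover $p=2$ and do not use Theorem~\ref{known}. We do not prove the conjecture for submanifolds of higher codimension whose normalized mean curvature vector field is not parallel: that case remains open.

In Section~\ref{reduction} we show that, along a gradient line of $|H|$, the equations become those of a submanifold of cohomogeneity one, although no symmetry is assumed. For $p=2$ reductions of this type are well known (see \cite{HV,FH,BSV}, and \cite{MOR} for the invariant case). In Section~\ref{nonpositive} we prove Theorem~\ref{main-nonpositive} by following a real solution to the end of its maximal interval. Section~\ref{sphere} is devoted to the sphere, where the maximum principle is not available and we study the Zariski closure of a solution instead.

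\section{The Euler-Lagrange equations and their reduction}\label{reduction}

Throughout the paper we set
\[
q=\frac{p-2}{m},\qquad k=q+\frac12,\qquad \beta=1+\frac1k,\qquad b=1+\frac{q}{k^2}.
\]
Since $q\geq0$ and $\beta-b=1/(2k^2)$, we have
\begin{equation}\label{constants}
\beta>1,\qquad b\geq1,\qquad 0<\beta-b\leq2 .
\end{equation}
Our Laplacian is $\Delta=\Div\grad$.

\begin{lemma}\label{lemma-EL}
Let $M^m$ be a bi-$p$-harmonic submanifold of $N(c)$ with $\tau=h\nu$, where $\nu$ is a parallel unit normal field, and let $A=A_\nu$. Then
\begin{align}
A(\grad h)&=-kh\grad h,\label{tangent}\\
\Delta h&=\big(|A|^2+qh^2-mc\big)h.\label{normal}
\end{align}
For a hypersurface these equations are also sufficient.
\end{lemma}

\begin{proof}
At an isometric immersion $|d\varphi|^2=m$. Therefore $\tau_p$ is a constant multiple of $\tau$, and its linearization is a constant multiple of the self-adjoint operator
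\[
W\mapsto\trace\nabla^2W+\trace R^N(W,d\varphi)d\varphi+q\Div\big(\langle d\varphi,\nabla W\rangle d\varphi\big).
\]
As $\langle d\varphi,\nabla\tau\rangle=-|\tau|^2$, the Euler-Lagrange equation of \eqref{energy} is
\[
\trace\nabla^2\tau+mc\,\tau-q\Div\big(|\tau|^2d\varphi\big)=0 .
\]
By the Codazzi equation, $\trace\nabla^2(h\nu)$ has tangent part $-2A(\grad h)-h\grad h$, and its component along $\nu$ is $\Delta h-|A|^2h$. Moreover, $\Div(h^2d\varphi)=2h\grad h+h^3\nu$. The conclusion follows.
\end{proof}

Now we introduce our system. The unknowns are real functions $\kappa_i,\lambda_i$ and functions $\xi_i$ with values in a Euclidean space, $1\leq i\leq m-1$. We put
\begin{equation}\label{traces}
\lambda=-\frac1\beta\sum_i\lambda_i,\qquad \xi=-\sum_i\xi_i,\qquad K=\sum_i\kappa_i,
\end{equation}
and consider
\begin{equation}\label{system}
\lambda_i'=\kappa_i(\lambda-\lambda_i),\qquad
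\xi_i'=\kappa_i(\xi-\xi_i),\qquad
\kappa_i'=-\kappa_i^2-c-\lambda\lambda_i-\langle\xi,\xi_i\rangle,
\end{equation}
together with the additional equation
\begin{equation}\label{constraint}
\lambda''+K\lambda'=\Big(\sum_i\lambda_i^2+b\lambda^2-mc\Big)\lambda .
\end{equation}
The system \eqref{system} is autonomous and polynomial, so its solutions are real analytic. In particular, if \eqref{constraint} holds on some interval, then it holds on the whole maximal interval of the solution.

\begin{proposition}\label{prop-reduction}
Under the hypotheses of Lemma~\ref{lemma-EL}, assume that $h$ is not constant. Then \eqref{system}, \eqref{constraint} have a real solution with $\lambda$ nonconstant. If $M$ is a hypersurface, all the $\xi_i$ vanish.
\end{proposition}

\begin{proof}
We work on an open set where $\grad h\neq0$ and the eigenvalues of $A$ have constant multiplicities. Let $e=\grad h/|\grad h|$ and $\lambda=-kh$. By \eqref{tangent} we have $Ae=\lambda e$. Since $\nu$ is parallel, $A$ is a Codazzi tensor, and so
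\begin{equation}\label{codazzi}
(\nabla_eA)X=(\nabla_XA)e=(X\lambda)e+(\lambda-A)\nabla_Xe .
\end{equation}
If $X\perp e$ were a unit vector field with $AX=\lambda X$, the product of \eqref{codazzi} with $X$ would give $e\lambda=0$, which is false. Thus $\lambda$ is a simple eigenvalue. For $X\perp e$, the symmetry of $\nabla_eA$ gives $\langle(\lambda-A)\nabla_ee,X\rangle=X\lambda=0$. Hence $\nabla_ee=0$.

Let $S=\nabla e$, restricted to $e^\perp$. This operator is symmetric because $e$ is the unit normal to the level sets of $h$. Let $B$ be the second fundamental form of $M$ and $\eta=B(e,e)$. By the Ricci equation $A$ commutes with all shape operators, so $B(e,X)=0$ for $X\perp e$. On $e^\perp$, the Codazzi and Gauss equations now give
\begin{equation}\label{evolution}
(\nabla_eB)(X,Y)=\langle SX,Y\rangle\eta-B(SX,Y),\qquad \nabla_eS=-S^2-c-A_\eta .
\end{equation}
The first identity is symmetric in $X,Y$, so $S$ commutes with all shape operators on $e^\perp$. Consequently $A$, $S$, $\nabla_eA=(\lambda-A)S$ and $\nabla_eS$ commute with both $A$ and $S$.

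Fix an integral curve of $e$, and an interval on which the joint eigenspaces of $A$ and $S$ have constant dimensions. By the commutation relations these eigenspaces are parallel along the curve. Choose a parallel orthonormal frame $e_1,\ldots,e_{m-1}$ of $e^\perp$ such that
\[
Se_i=\kappa_ie_i,\qquad B(e_i,e_i)=\lambda_i\nu+\xi_i,\qquad \eta=\lambda\nu+\xi,\qquad Ae_i=\lambda_ie_i,
\]
where $\xi_i,\xi\perp\nu$ are written in a parallel normal frame. The identity $\trace B=h\nu=-(\lambda/k)\nu$ gives \eqref{traces}, and the diagonal entries of \eqref{evolution} give \eqref{system}. Finally, $\Delta h=h''+Kh'$ along the curve, so \eqref{normal} becomes \eqref{constraint}.
\end{proof}

It is useful to linearize \eqref{system}. Let $d_i=\exp\int\kappa_i$ and
\[
x_i=d_i',\qquad y_i=-\lambda_id_i,\qquad \zeta_i=-\xi_id_i .
\]
Then
\begin{equation}\label{linear}
x_i'=-cd_i+\lambda y_i+\langle\xi,\zeta_i\rangle,\qquad y_i'=-\lambda x_i,\qquad \zeta_i'=-\xi x_i,\qquad \beta\lambda=\sum_i\frac{y_i}{d_i},
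\end{equation}
and it follows that
\begin{equation}\label{integral}
cd_i^2+x_i^2+y_i^2+|\zeta_i|^2\quad\text{is constant for each } i .
\end{equation}

\section{Nonexistence results in nonpositive curvature}\label{nonpositive}

The main step in the proof of Theorem~\ref{main-nonpositive} is the following.

\begin{proposition}\label{prop-real}
If $c\leq0$, every real solution of \eqref{system}, \eqref{constraint} satisfies $\lambda\equiv0$.
\end{proposition}

We begin with a lemma of Keller-Osserman type \cite{Keller,Osserman}, which we prove by a standard integral estimate.

\begin{lemma}\label{lemma-KO}
Let $V,u$ be positive smooth functions on $[0,\infty)$ with $u'>0$ and $(Vu')'\geq Vu^3$. Then there is no constant $C$ such that $V\leq Ce^{Cs}$.
\end{lemma}

\begin{proof}
For $L\geq2$ let $\chi=1-s/L$ and $I_j=\int_0^LV(u\chi)^j\,ds$. For real $j\geq1$ we multiply the inequality by $u^j\chi^{j+3}$ and integrate by parts. The boundary term at $0$ is negative, so
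\[
I_{j+3}\leq\int_0^LV\Big(-ju^{j-1}(u')^2\chi^{j+3}+\frac{j+3}{L}u^ju'\chi^{j+2}\Big)ds
\leq\frac{(j+3)^2}{4jL^2}I_{j+1}\leq\frac{4j}{L^2}I_{j+1}.
\]
H\"older's inequality then gives $I_{j+3}\leq(2\sqrt j/L)^{j+3}I_0$. On the other hand, $I_{j+3}\geq(u(0)/2)^{j+3}\int_0^1V$. For large $L$ we choose $j=u(0)^2L^2/64$ and obtain
\[
\int_0^LV\,ds\geq2^{u(0)^2L^2/64}\int_0^1V\,ds,
\]
which excludes exponential growth.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-real}]
Suppose that $\lambda\not\equiv0$. By \eqref{constraint}, $\lambda$ is not constant. The equations are preserved if we change the sign of all the $\lambda_i$, and also if we reverse $s$ and change the sign of all the $\kappa_i$. Thus we may assume that $\lambda(0)>0$ and $\lambda'(0)>0$. Let $[0,L)$ be the maximal forward interval and $V=\prod_id_i$. By \eqref{constraint}, $(V\lambda')'\geq V\lambda^3$ as long as $\lambda>0$. Hence $\lambda$ is increasing on $[0,L)$ and
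\begin{equation}\label{flux}
V\lambda'\geq V(0)\lambda'(0)>0 .
\end{equation}
By \eqref{integral} the $d_i$ grow at most exponentially, so Lemma~\ref{lemma-KO} shows that $L<\infty$.

Again by \eqref{integral}, the functions $d_i,x_i,y_i,\zeta_i$ are bounded on $[0,L)$. In particular, the $d_i$ are Lipschitz and have limits at $L$. If all these limits were positive, the solution would remain bounded and could be continued. Therefore the set $J=\{j:d_j(L)=0\}$ is not empty, and $d_j\leq C(L-s)$ for $j\in J$. Then \eqref{flux} gives $\lambda'\geq C^{-1}(L-s)^{-1}$, and so $\lambda\to+\infty$. Now we use the increasing functions
\[
u_j=y_j+\lambda d_j,\qquad u_j'=\lambda'd_j>0,
\]
and separate two cases.

\emph{Case $|J|\geq2$.} For each $j\in J$ we have $V/d_j\leq C(L-s)$. By \eqref{flux}, $u_j'\geq C^{-1}(L-s)^{-1}$, so that $u_j\to+\infty$. Since $y_j$ is bounded, $\lambda d_j\to+\infty$ for all $j\in J$. But the last equation in \eqref{linear} shows that $\lambda\min_{j\in J}d_j$ is bounded, a contradiction.

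\emph{Case $J=\{j\}$.} Here $\beta\lambda=y_j/d_j+O(1)$, and so
\[
u_j=(\beta+1)\lambda d_j+O(d_j),\qquad y_j=\frac{\beta}{\beta+1}\,u_j+O(d_j).
\]
As $\lambda\to+\infty$, the increasing function $u_j$ is positive near $L$. It follows that $y_j$ is bounded below by a positive constant there. Then
\[
(\log y_j)'=-\frac{\lambda x_j}{y_j}=-\frac1\beta(\log d_j)'+O(1).
\]
Thus $y_j\geq C^{-1}d_j^{-1/\beta}\to+\infty$, which contradicts the boundedness of $y_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-nonpositive}]
Suppose that $H\neq0$ on a connected open set, and apply Lemma~\ref{lemma-EL} there with $\nu=H/|H|$. By Propositions~\ref{prop-reduction} and \ref{prop-real}, $h$ is a positive constant. This contradicts \eqref{normal}, whose right-hand side is positive.
\end{proof}

\section{Hypersurfaces of the sphere}\label{sphere}

In this section $c=1$ and $\xi_i=0$. According to Proposition~\ref{prop-reduction}, in order to prove Theorem~\ref{main-sphere} it suffices to exclude a solution of \eqref{system}, \eqref{constraint} with $\lambda$ nonconstant. We fix such a solution and look for a contradiction.

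\subsection{The profile curve and its Zariski closure}

Let $\gamma$ be a unit speed curve in $\s^2$ with geodesic curvature $\lambda$. Its frame $(\gamma,T,N)\in SO(3)$ satisfies
\begin{equation}\label{frenet}
\gamma'=T,\qquad T'=-\gamma+\lambda N,\qquad N'=-\lambda T .
\end{equation}
Comparing with \eqref{linear} and multiplying each $d_i$ by a positive constant, we find unit vectors $a_i\in\R^3$ such that
\begin{equation}\label{walls}
d_i=\langle a_i,\gamma\rangle,\qquad x_i=\langle a_i,T\rangle,\qquad y_i=\langle a_i,N\rangle .
\end{equation}
We call the great circles $a_i^\perp\cap\s^2$ the \emph{walls}. Since the $d_i$ are positive along $\gamma$, two indices define the same wall only if their vectors $a_i$ are equal. The number of indices which define a wall is its \emph{multiplicity}.

We extend $\langle\,,\rangle$ bilinearly and regard \eqref{walls} as functions on $SO(3,\C)$. Then
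\[
\kappa_i=x_i/d_i,\qquad \lambda_i=-y_i/d_i,\qquad \lambda=\frac1\beta\sum_iy_i/d_i
\]
are rational functions, and \eqref{frenet} defines a rational vector field $D$. Each integral curve of $D$ gives a solution of \eqref{system}. With $w_i=\lambda_i-\lambda$, differentiation of \eqref{traces} yields
\[
\beta\lambda'=\sum_i\kappa_iw_i,\qquad
\beta\lambda''=-2\sum_i\kappa_i^2w_i-\sum_iw_i(1+\lambda\lambda_i)-K\lambda' .
\]
Therefore \eqref{constraint} is equivalent to the vanishing of the rational function
\begin{equation}\label{R}
\mathcal R=-2\sum_i\kappa_i^2w_i-\sum_iw_i(1+\lambda\lambda_i)+\frac{\beta-1}{\beta}K\sum_i\kappa_iw_i-\beta\Big(\sum_i\lambda_i^2+b\lambda^2-m\Big)\lambda .
\end{equation}

Let $Z\subset SO(3,\C)$ be the Zariski closure of our frame curve. It is irreducible because the curve is analytic. Moreover, $D$ is tangent to $Z$, $\mathcal R$ vanishes on $Z$, no $d_i$ vanishes identically on $Z$, and $\lambda$ is not constant on $Z$.

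Let $\pi(\gamma,T,N)=\gamma$ be the projection onto the complex quadric $Q=\{\langle\gamma,\gamma\rangle=1\}$. If $\pi(Z)$ lies in an algebraic curve, then $Z$ is a curve, because $T$ is a unit tangent vector to $\pi(Z)$ and $N=\gamma\times T$. Otherwise $\pi(Z)$ is dense in $Q$. We shall exclude these two possibilities in turn.

\subsection{Algebraic profile curves}

\begin{proposition}\label{prop-curve}
The variety $Z$ is not a curve.
\end{proposition}

\begin{proof}
Suppose that it is. The nonconstant function $\lambda$ has a pole at some point of the compact normalization of $Z$. In a local parameter $z$ at this point, $D=f(z)\,d/dz$ with $f$ meromorphic. By \eqref{system},
\begin{equation}\label{riccati}
\lambda\lambda_i=-D\kappa_i-\kappa_i^2-1,\qquad \beta\lambda^2=-\sum_i\lambda\lambda_i .
\end{equation}
If $f(0)=0$, then $\kappa_i=Dd_i/d_i$ and $D\kappa_i$ are holomorphic at $0$. By \eqref{riccati} the same is true of $\lambda^2$, which is not the case. Hence $\sigma=\int_0^zdz/f$ is holomorphic and vanishes at $0$. All our functions are then Puiseux series in $\sigma$, and $D=d/d\sigma$.

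Write $\lambda\sim a\sigma^{-\rho}$, with $a\neq0$ and $\rho>0$ rational, and let $\alpha_i\in\mathbb Q$ be the leading exponent of $d_i$. Then
\begin{equation}\label{leading}
\kappa_i=\frac{\alpha_i}{\sigma}+o(\sigma^{-1}),\qquad
\lambda\lambda_i=-\frac{\alpha_i(\alpha_i-1)}{\sigma^2}+o(\sigma^{-2}).
\end{equation}
By \eqref{riccati}, $\rho\leq1$.

\emph{Case $\rho=1$.} We have $\lambda_i=l_i/\sigma+o(\sigma^{-1})$. From \eqref{leading} and the first equation in \eqref{system},
\[
al_i=-\alpha_i(\alpha_i-1),\qquad l_i(\alpha_i-1)=a\alpha_i .
\]
Thus either $\alpha_i=l_i=0$, or $(\alpha_i-1)^2=-a^2$. Let $n$ be the number of indices with $\alpha_i\neq0$. We have $n\geq1$, since $\sum l_i=-\beta a\neq0$. It follows that $a=\sqrt{-1}\,\theta$ with $\theta$ real, and that for these indices
\[
\alpha_i=1+s_i\theta,\qquad l_i=\sqrt{-1}\,(s_i+\theta),\qquad s_i=\pm1 .
\]
Let $\delta=\sum s_i$. The identity $\sum l_i=-\beta a$ reads $\delta=-(n+\beta)\theta$, and so $|\theta|<1$. The terms of order $\sigma^{-3}$ in \eqref{constraint} give
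\[
2-(n+\delta\theta)=-(n+2\delta\theta+n\theta^2)-b\theta^2,
\]
that is, $2=(\beta-b)\theta^2$. This contradicts \eqref{constants}.

\emph{Case $0<\rho<1$.} If $\alpha_i\notin\{0,1\}$, then by \eqref{leading} $\lambda_i$ has exact order $\sigma^{\rho-2}$ and dominates $\lambda$. The equation $\lambda_i'=\kappa_i(\lambda-\lambda_i)$ forces $\alpha_i=2-\rho$. Therefore all such $\lambda_i$ have the same leading term, while the others are $o(\sigma^{\rho-2})$. This is incompatible with $\sum\lambda_i=-\beta\lambda$. So every $\alpha_i$ is $0$ or $1$.

If $\alpha_i=0$, the same equation gives $\lambda_i=o(\lambda)$. If $\alpha_i=1$, we rescale $d_i,x_i,y_i$ so that $d_i\sim\sigma$. Integrating \eqref{linear} we find, for some $l_i\in\C$,
\[
y_i=-l_i-\frac{a\sigma^{1-\rho}}{1-\rho}+o(\sigma^{1-\rho}),\qquad
d_i=\sigma-\frac{al_i\sigma^{2-\rho}}{(1-\rho)(2-\rho)}+o(\sigma^{2-\rho}).
\]
Hence
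\[
\lambda_i=\frac{l_i}{\sigma}+\Big(\frac1{1-\rho}+\frac{l_i^2}{(1-\rho)(2-\rho)}\Big)\lambda+o(\lambda).
\]
Let $n\geq0$ be the number of indices with $\alpha_i=1$, and let $\Lambda=\sum l_i^2$. From $\sum\lambda_i=-\beta\lambda$ we obtain $\sum l_i=0$ and
\[
\Lambda=-(2-\rho)\big(n+\beta(1-\rho)\big).
\]
On the other hand, the terms of order $\sigma^{-\rho-2}$ in \eqref{constraint} give $\Lambda=\rho(\rho+1)-n\rho$. Subtracting, we get
\[
\rho(\rho+1)+2n(1-\rho)+\beta(1-\rho)(2-\rho)=0,
\]
which is impossible for $0<\rho<1$.
\end{proof}

\subsection{Trajectories orthogonal to a wall}

From now on $\pi(Z)$ is dense in $Q$. Let $\gamma_0\in\s^2$ lie on exactly one wall, of multiplicity $r$. We write $d,x,y$ for the functions \eqref{walls} of this wall and put $\varepsilon=r/\beta$. Then
\[
\lambda=\varepsilon\frac yd+\lambda_0,\qquad \lambda_0=\frac1\beta{\sum}'\frac{y_i}{d_i},
\]
where the sum runs over the indices of the other walls. The function $\lambda_0$ is holomorphic above a neighbourhood of $\gamma_0$.

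There are two frames over $\gamma_0$ with $y=0$. They are real and have $x=\pm1$. Near either of them we use holomorphic coordinates $(d,v,y)$, where $(d,v)$ are coordinates on $Q$ which are centred at $\gamma_0$ and real on $\s^2$. With $d$ as the independent variable, the trajectories of $D$ satisfy
\begin{equation}\label{singular}
\frac{\partial y}{\partial d}+\varepsilon\frac yd=-\lambda_0(d,v,y),\qquad \frac{\partial v}{\partial d}=F(d,v,y),
\end{equation}
with $F$ holomorphic. The integral equations
\begin{equation}\label{fixedpoint}
y(d)=-d\int_0^1\theta^\varepsilon\lambda_0\big|_{\theta d}\,d\theta,\qquad v(d)=d\int_0^1F\big|_{\theta d}\,d\theta
\end{equation}
define a contraction on a small disc $|d|\leq\delta$, and also on each radius of this disc. So they have a unique small solution, which is holomorphic, real for real $d$, and depends continuously on the data $\lambda_0,F$. We call it an \emph{orthogonal trajectory} at $\gamma_0$. Along it $\lambda$ is holomorphic and
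\begin{equation}\label{initial}
\lambda(0)=\frac{\lambda_0(0)}{1+\varepsilon}.
\end{equation}

\begin{lemma}\label{lemma-orthogonal}
The variety $Z$ is a surface and contains an orthogonal trajectory at $\gamma_0$.
\end{lemma}

\begin{proof}
Since $N=\gamma\times T$, the functions $\kappa_i,\lambda_i$ are linear in $T$. Multiplying the linear terms of \eqref{R} by $\langle T,T\rangle=1$, we regard $d^3\mathcal R$ as a cubic form on the tangent planes of $Q$. Its coefficients are holomorphic near $\gamma_0$. At $\gamma_0$ we have $\langle T,T\rangle=x^2+y^2$, and only the indices of our wall contribute. We find
\[
d^3\mathcal R=ry\Big[(1+\varepsilon)\big(2-(\beta-1)\varepsilon\big)x^2-\big(\varepsilon(1+\varepsilon)+\beta\varepsilon+b\varepsilon^2\big)y^2\Big].
\]
On the two isotropic lines $y^2=-x^2$ this equals
\[
rx^2y\,\big[2+4\varepsilon+(2-\beta+b)\varepsilon^2\big],
\]
and the bracket is positive by \eqref{constants}. Therefore, over a small neighbourhood $U\subset Q$ of $\gamma_0$, the zero lines of the cubic form stay away from the isotropic lines. It follows that $\pi:Z\cap\pi^{-1}(U)\to U$ is proper with finite fibres. Its image is closed and dense, so it is all of $U$. In particular, $\dim Z=2$ and there is a point $z_0\in Z$ over $\gamma_0$.

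The vector field $d\cdot D$ is holomorphic on $\pi^{-1}(U)$ and tangent to $Z$. Over $\gamma_0$ it is $\varepsilon y$ times the generator of the rotations of the fibre. As $Z$ meets this fibre in a finite set, we must have $y(z_0)=0$.

Choose points $(d_j,v_j,y_j)\in Z$ which tend to $z_0$ and have $d_j\neq0$. We solve \eqref{singular} from $d_j$ along the ray from the origin through $d_j$, up to $|d|=\delta$. The solutions lie in $Z$ and satisfy
\[
y(d)=y_j\Big(\frac{d_j}{d}\Big)^\varepsilon-\int_{d_j}^d\Big(\frac wd\Big)^\varepsilon\lambda_0\,dw,\qquad v(d)=v_j+\int_{d_j}^dF\,dw .
\]
The ratios in parentheses belong to $(0,1]$, so the solutions remain in the coordinate neighbourhood if $\delta$ is small. After passing to a subsequence, the rays converge and the solutions converge, locally uniformly away from $d=0$, to a solution of \eqref{fixedpoint} on the limit ray. By uniqueness, $Z$ contains an arc of the orthogonal trajectory through $z_0$. Since $Z$ is algebraic, it contains the whole trajectory.
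\end{proof}

\subsection{Proof of Theorem~\ref{main-sphere} and Corollary~\ref{corollary}}

\begin{proof}[Proof of Theorem~\ref{main-sphere}]
There is at least one wall, because $\lambda\not\equiv0$. By Proposition~\ref{prop-curve}, $\pi(Z)$ is dense in $Q$, and so Lemma~\ref{lemma-orthogonal} applies.

Assume first that there is only one wall. Then $\lambda_0=0$, and \eqref{fixedpoint} shows that $y=\lambda=0$ on every orthogonal trajectory. These trajectories project to the great circles orthogonal to the wall. Thus $\lambda$ vanishes on infinitely many distinct curves of the irreducible surface $Z$. It follows that $\lambda\equiv0$ on $Z$, a contradiction.

Otherwise, two distinct walls meet at a point $\gamma_*\in\s^2$. Let $\gamma_0$ lie on one of them, at a small distance $t>0$ from $\gamma_*$. Then $\gamma_0$ lies on no other wall. By Lemma~\ref{lemma-orthogonal}, an orthogonal trajectory at $\gamma_0$ satisfies \eqref{constraint}. At its initial point, $N$ is tangent to the great circle through $\gamma_0$ and $\gamma_*$. For the indices of the other walls through $\gamma_*$ we therefore have
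\[
y_i/d_i=\pm\cot t,\qquad x_i/d_i=O(1/t),
\]
with a sign which does not depend on $i$. For the remaining walls both quotients are bounded as $t\to0$. If $r'\geq1$ is the total multiplicity of the other walls through $\gamma_*$, then \eqref{initial} gives
\begin{equation}\label{limit}
t\,|\lambda(0)|\longrightarrow\frac{r'}{\beta+r}>0\qquad\text{as } t\to0 .
\end{equation}

Now we dilate the sphere by the factor $1/t$, so that its curvature becomes $c=t^2$, and use normal coordinates at $\gamma_0$. The equations \eqref{system}, \eqref{constraint} are preserved, with the new value of $c$. Along a sequence $t\to0$, on a fixed complex neighbourhood of the origin, the metrics converge to the Euclidean metric and $d/t$ converges to a linear coordinate. For the other walls, the functions $d_i/d_i(\gamma_0)$ converge to affine functions which equal $1$ at the origin. Hence the data of \eqref{fixedpoint} converge, and the rescaled trajectories converge with all their derivatives on a fixed small disc.

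For small real $d\neq0$, the limit is a real solution of \eqref{system}, \eqref{constraint} with $c=0$. By \eqref{limit} it has $\lambda\not\equiv0$. This contradicts Proposition~\ref{prop-real}, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary}]
By Theorem~\ref{main-sphere}, a proper bi-$p$-harmonic hypersurface has constant $h^2=m^2|H|^2\neq0$. For such $h$, equation \eqref{tangent} is trivial and \eqref{normal} is \eqref{cmc}. The scalar curvature is then constant by the Gauss equation.

The inequality $|A|^2\geq m|H|^2$ gives $(p-1)|H|^2\leq1$. Equality holds exactly when $M$ is totally umbilical, and then its radius is $(1+|H|^2)^{-1/2}=\sqrt{1-1/p}$.

If $m=2$, the principal curvatures are constant. If they were distinct, the Codazzi equation would make the surface flat. Their product would then be $-1$, so that $|A|^2=h^2+2>2$, against \eqref{cmc}.
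\end{proof}

\begin{remark}
Proposition~\ref{prop-real} allows arbitrary $\xi_i$, whereas Section~\ref{sphere} uses the fact that the profile curve lies in $\s^2$. For this reason our method does not decide whether Theorem~\ref{main-sphere} extends to submanifolds of higher codimension with parallel normalized mean curvature vector field.
\end{remark}

\end{document}
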